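\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.3cm,right=3.3cm,top=3cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}_{\mathcal{K}^{2}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\aff}{\operatorname{aff}}

\begin{document}
\title[A short proof of Meurer's theorem]{Integral Menger Curvature and Rectifiability:\\
a short proof of Meurer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Meurer's theorem that a Borel subset of $\R^N$ with
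finite $n$-dimensional integral Menger curvature is $n$-rectifiable. It covers all dimensions,
all co-dimensions and all proper integrands, and so includes the theorem of David and L\'eger.
A Lipschitz graph is obtained by discarding points over the dyadic cubes of a fixed plane. The
discarded mass is estimated by Chebyshev's inequality and one integration by parts. The
resulting bound is linear in the curvature and independent of $N$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Menger curvature} $c(x,y,z)$ of three points of $\R^N$ is the reciprocal of the radius
of the circle through them, or zero if they are collinear. The following theorem of David and
L\'eger connects it with rectifiability.

\begin{thm*}[\cite{Leger}]
A Borel set $E\subset\R^N$ of finite length is $1$-rectifiable provided that
\[\int_E\int_E\int_E c^2(x,y,z)\dd\cH^1(x)\dd\cH^1(y)\dd\cH^1(z)<\infty .\]
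\end{thm*}

This is the geometric ingredient in the solution of Vitushkin's conjecture, see
\cite{TolsaBook}. Tolsa \cite{Tolsa} found a second proof for planar sets. Meurer \cite{Meurer}
extended the theorem to all dimensions $1\le n<N$ and to a class of integrands which he calls
\emph{proper}. One of them is the square of
\begin{equation}\label{eq:example}
\K(z_0,\dots,z_{n+1})=\frac{\cH^{n+1}(\Delta(z_0,\dots,z_{n+1}))}{\prod_{i<j}|z_i-z_j|},
\end{equation}
where $\Delta$ denotes the convex hull and $\K=0$ on affinely dependent tuples. For $n=1$ we have
$\K=c/4$. The \emph{integral Menger curvature} of a Borel measure $\mu$ and of a Borel set $E$ are
\begin{equation}\label{eq:M}
\M(\mu):=\int\dots\int\K^2(z_0,\dots,z_{n+1})\dd\mu(z_0)\dots\dd\mu(z_{n+1}),
\qquad \M(E):=\M(\cH^n|_E).
\end{equation}

\begin{thm}[\cite{Meurer}]\label{thm:intro}
Let $\K$ be given by \eqref{eq:example}. Every Borel set $E\subset\R^N$ with $\M(E)<\infty$ is
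$n$-rectifiable.
\end{thm}

Our purpose is to give a short proof of this result in its general form, Theorem~\ref{thm:main}.
Beyond basic integration theory, we use only the three textbook facts listed in
Section~\ref{sec:notation}.

We first describe what is known in higher dimensions. For Ahlfors regular measures, Lerman and
Whitehouse \cite{LW1,LW2} compared Menger-type curvatures with Jones's $\beta$-numbers, which
measure the distance of a measure from a plane. The difficulty in Theorem~\ref{thm:intro} is that
no lower density bound is available, while curvature controls $\beta$-numbers only on balls that
carry enough mass. Meurer overcomes this by adapting L\'eger's method, in a paper of 66 pages.
Goering \cite{Goering} extends Meurer's result to Radon measures. Rectifiability criteria in terms of
$\beta$-numbers were proved by Azzam and Tolsa \cite{AT} and by Edelen, Naber and Valtorta
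\cite{ENV}; see \cite{Naber} for another proof of the latter. In \cite{ENV} balls of small mass may
be ignored, which suits the present problem. Quoting that result, however, would only move the work
into a long Reifenberg-type construction. We use none of these theorems.

Instead we prove the following estimate directly (Theorem~\ref{thm:graph} is the general version).

\begin{thm}\label{thm:intrograph}
Let $\K$ be given by \eqref{eq:example} and let $0<\varepsilon<1$. Suppose that $\mu$ is a Borel
measure, concentrated on a ball of radius $r$, with $\mu(B(z,s))\le s^n$ for all $z$ and $s$.
Then there is an $\varepsilon$-Lipschitz graph $\Gamma$ such that
\[\mu(\R^N\setminus\Gamma)\le\varepsilon r^n+C(n,\varepsilon)\,\M(\mu).\]
\end{thm}

As in \cite{Leger,Meurer}, points are given up for three reasons: too little mass, poor
approximation by a plane, or too steep a plane. The proof is shorter because of three changes.
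\begin{enumerate}
\item We work over the ordinary dyadic cubes of one plane, and at each scale we look only at the
points that have survived so far. The points that survive forever then visibly lie on a Lipschitz
graph, and the cubes with too little mass are disjoint. There is no Whitney extension to build, and
no need to compare $\mu$ with its graph (cf.\ \cite[Sections 6, 8.1, 8.2]{Meurer}).
\item To find an approximating plane, we require only the $n+1$ points that span it to be
separated. The last argument of $\K$ is left free, and a single averaging suffices
(cf.\ \cite[Theorem 4.6]{Meurer}).
\item To control the steep cubes, we write down a smooth function that has exactly the offending
slope on the middle of each of them, and we bound its Dirichlet integral by integrating by parts.
This replaces the $\gamma$-functions, Calder\'on's formula and the Littlewood--Paley theory of
\cite[Sections 7, 8.4]{Meurer}.
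\end{enumerate}

Several ideas are borrowed. Stopping when a plane has tilted, and controlling this by an $L^2$
estimate for a gradient, goes back to David and Semmes \cite{DS}. The three reasons for stopping
are those of \cite{Leger}. Planes are chosen by averaging over non-degenerate simplices in
\cite{Leger,LW2,Meurer}. The removal at every scale of the points far from the current plane is
used in \cite{NV,ENV}, and Theorem~\ref{thm:intrograph} has the same form as the mass bound in
\cite{ENV}. Lemma~\ref{lem:tree} is a discrete relative of one half of Dorronsoro's theorem
\cite{Dor}; its tools, telescoping local affine approximations and almost orthogonality, are
standard in the theory of function spaces. The two reductions in Section~\ref{sec:reduction}
follow \cite[Lemmas 5.2, 5.3]{Meurer} and are proved again here.

\textbf{Organisation of this work.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} states the main result.
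Section~\ref{sec:planes} produces approximating planes from curvature.
Section~\ref{sec:proof} reduces the main result to Theorem~\ref{thm:graph}, which is proved in
Sections~\ref{sec:construction} to~\ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation and classical facts}\label{sec:notation}
Throughout, $1\le n<N$. Balls $B(z,s)$ are closed, $d(z,V)$ is the distance from a point to a
set, $\aff$ is the affine hull, and $\omega_n$ is the volume of the unit ball of $\R^n$. Matrices
carry the Hilbert--Schmidt norm $|\cdot|$. For a cube $Q\subset\R^n$, we write $|Q|$ for its volume
and $\lambda Q$ for the closed concentric cube with $\lambda$ times its side length.

A set is \emph{$n$-rectifiable} if $\cH^n$-almost all of it is covered by countably many Lipschitz
images of $\R^n$. A \emph{$\delta$-Lipschitz graph} is a set which, in suitable Euclidean
coordinates $\R^N=\R^n\times\R^{N-n}$, is the graph of a $\delta$-Lipschitz map
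$\R^n\to\R^{N-n}$. We use the following facts.
\begin{itemize}
\item \emph{Density bounds} \cite[2.3, Thm.~2]{EG}. If $E$ is a Borel set with $\cH^n(E)<\infty$,
then for $\cH^n$-almost all $z\in E$
\begin{equation}\label{eq:density}
2^{-n}\le\limsup_{s\to0}\frac{\cH^n(E\cap B(z,s))}{\omega_ns^n}\le1 .
\end{equation}
\item \emph{Vitali's covering lemma} \cite[1.5.1, Thm.~1]{EG}. A family of balls with positive,
bounded radii has a countable disjoint subfamily $\{B(z_i,r_i)\}$ such that the balls
$B(z_i,5r_i)$ cover the union of the family.
\item \emph{Kirszbraun's theorem} \cite[2.10.43]{Federer}. A Lipschitz map from a subset of $\R^n$
to $\R^{N-n}$ extends to $\R^n$ with the same Lipschitz constant.
\end{itemize}

The construction has a single parameter $\delta\in(0,1)$. It determines the constants
\begin{equation}\label{eq:constants}
\sigma:=6^{-n}\delta,\qquad
\kappa:=\frac14\Big(\frac{\sigma}{\sqrt n}\Big)^{n}\le\frac\sigma4\le\frac1{24}.
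\end{equation}

\subsection{Simplices}
\begin{dfn}
Let $t>0$. A tuple $Z=(z_0,\dots,z_n)$ of points of $\R^N$ is \emph{$t$-thick} if
$|z_i-z_j|\le t$ for all $i,j$ and $d(z_i,\aff(z_0,\dots,z_{i-1}))>\sigma t$ for $i=1,\dots,n$.
\end{dfn}

\begin{lem}\label{lem:thick}
If $Z$ is $t$-thick and $\lambda_0+\dots+\lambda_n=0$, then
$|\sum_{i=0}^n\lambda_iz_i|\ge2\kappa t\sum_{i=0}^n|\lambda_i|$.
In particular, each $z_i$ has distance at least $\kappa t$ from the affine hull of the others.
\end{lem}
\begin{proof}
Let $M$ be the matrix with columns $z_1-z_0,\dots,z_n-z_0$. The product of its $n$ singular values
is the volume of the parallelotope spanned by the columns, which exceeds $(\sigma t)^n$. Each
singular value is at most $|M|\le\sqrt n\,t$. So the smallest is at least
$(\sigma t)^n(\sqrt n\,t)^{1-n}=4\sqrt n\,\kappa t$. For $\lambda=(\lambda_1,\dots,\lambda_n)$ we
have $\sum_{i=0}^n\lambda_iz_i=M\lambda$ and $\sum_{i=0}^n|\lambda_i|\le2\sqrt n\,|\lambda|$, which
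gives the inequality. The last statement is the case in which one $\lambda_i$ equals $1$.
\end{proof}

\section{Integral Menger curvature and rectifiability}\label{sec:main}

\subsection{Main result}
The following is \cite[Definition 3.1]{Meurer} for the exponent $2$.

\begin{dfn}[Proper integrand]
Let $\K:(\R^N)^{n+2}\to[0,\infty)$. The integrand $\K^2$ is \emph{proper} if:
\begin{enumerate}
\item[(P1)] $\K$ is measurable for the product measure $(\cH^n)^{n+2}$.
\item[(P2)] There are $c_0,l\ge1$ with the following property. Let $t>0$ and $\Lambda\ge1$. If
$z_0,\dots,z_n,w$ lie in a ball of radius $\Lambda t$, and each $z_i$ has distance at least
$t/\Lambda$ from the affine hull of the other $z_j$, then
\[d(w,\aff(z_0,\dots,z_n))^2\le c_0\Lambda^l\,t^{n(n+1)+2}\,\K^2(z_0,\dots,z_n,w).\]
\item[(P3)] $\K^2$ is positively homogeneous of degree $-n(n+1)$.
\item[(P4)] $\K$ is invariant under translations of $\R^N$.
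\end{enumerate}
\end{dfn}

For any such $\K$ we define $\M$ by \eqref{eq:M}.

\begin{thm}[{\cite[Theorem 3.5]{Meurer}}]\label{thm:main}
If $\K^2$ is a proper integrand, then every Borel set $E\subset\R^N$ with $\M(E)<\infty$ is
$n$-rectifiable.
\end{thm}

We need only (P1) and (P2), and we do not assume that $\K$ is symmetric. Product measures are
understood to be complete. Thus, if $\mu$ is a multiple of the restriction of $\cH^n$ to a Borel
set of finite measure, then $\K$ is $\mu^{n+2}$-measurable by (P1), and
$\M(\mu)=\int\K^2\dd\mu^{n+2}$ by Fubini's theorem. From now on, $C$ denotes constants that depend
only on $n$, $c_0$, $l$ and $\delta$.

\subsection{An example}
The square of \eqref{eq:example} clearly satisfies (P1), (P3) and (P4). In the situation of (P2),
the numerator of $\K(z_0,\dots,z_n,w)$ is at least
$(t/\Lambda)^n\,d(w,\aff(z_0,\dots,z_n))/(n+1)!$, and the denominator is at most
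$(2\Lambda t)^{(n+1)(n+2)/2}$. Since $(n+1)(n+2)-2n=n(n+1)+2$, condition (P2) holds with $c_0$ and
$l$ depending only on $n$. Hence Theorem~\ref{thm:main} contains Theorem~\ref{thm:intro}.

\section{Approximating planes}\label{sec:planes}

In this section $\K$ satisfies (P2), and $\mu$ is a finite Borel measure on $\R^N$ such that $\K$
is $\mu^{n+2}$-measurable and
\begin{equation}\label{eq:growth}
\mu(B(z,s))\le s^n\qquad\text{for all }z\in\R^N,\ s>0 .
\end{equation}

\begin{dfn}
A Borel set $X\subset\R^N$ is \emph{$t$-heavy} if $\diam X\le t$ and $\mu(X)\ge\delta t^n$. We
denote by $\cO(X,t)$ the Borel set of $t$-thick tuples in $X^{n+1}$, and we put
\[m(X,t):=\int_{\cO(X,t)\times\R^N}\K^2\dd\mu^{n+2}.\]
\end{dfn}

A heavy set cannot concentrate near a plane of dimension less than $n$.

\begin{lem}\label{lem:strip}
If $X$ is $t$-heavy and $V$ is an affine subspace of dimension at most $n-1$, then
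\[\mu(\{z\in X: d(z,V)>\sigma t\})\ge\tfrac12\delta t^n .\]
\end{lem}
\begin{proof}
The orthogonal projection of $X$ to $V$ has diameter at most $t$. By comparing volumes in $V$, a
maximal $\sigma t$-separated subset of it has at most $(3/\sigma)^{n-1}$ points. The balls of radius
$2\sigma t$ around these points cover $\{z\in X:d(z,V)\le\sigma t\}$. By \eqref{eq:growth}, this set
has measure at most $(3/\sigma)^{n-1}(2\sigma t)^n=\delta t^n/3$.
\end{proof}

\begin{lem}\label{lem:plane}
Let $X$ be $t$-heavy and let $W\supset X$ be a Borel set with $\diam W\le t$. Then there is
$Z\in\cO(X,t)$ such that
\[\int_W d(w,\aff Z)^2\dd\mu(w)\le Ct^2\,m(X,t).\]
\end{lem}
\begin{proof}
Choose $z_0,\dots,z_n\in X$ one after another. Lemma~\ref{lem:strip} with
$V=\aff(z_0,\dots,z_{i-1})$ and Fubini's theorem give
$\mu^{n+1}(\cO(X,t))\ge(\delta t^n/2)^{n+1}$. By Lemma~\ref{lem:thick}, condition (P2) applies with
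$\Lambda=1/\kappa$ to every $Z\in\cO(X,t)$ and $w\in W$. Integrating it, we get
\[\int_{\cO(X,t)}\int_W d(w,\aff Z)^2\dd\mu(w)\dd\mu^{n+1}(Z)
\le c_0\kappa^{-l}\,t^{n(n+1)+2}\,m(X,t).\]
Take a tuple $Z$ for which the inner integral does not exceed its mean over $\cO(X,t)$.
\end{proof}

Now let Euclidean coordinates $z=(x,y)\in\R^n\times\R^{N-n}$ be given, and write $\pi(z)=x$. If a
heavy set is almost horizontal, we can pass from planes to affine maps.

\begin{lem}\label{lem:flat}
Let $X$ and $W$ be as in Lemma~\ref{lem:plane}. Suppose that there is $y_*\in\R^{N-n}$ with
$|y-y_*|\le\kappa t$ for all $(x,y)\in X$.
\begin{enumerate}
\item[(i)] There is an affine map $a:\R^n\to\R^{N-n}$ with
\[\int_W|y-a(x)|^2\dd\mu(x,y)\le Ct^2\,m(X,t).\]
\item[(ii)] For every affine map $b:\R^n\to\R^{N-n}$ and every $\xi\in\R^n$ with
$d(\xi,\pi(X))\le t$,
\[|b(\xi)|^2+t^2|Db|^2\le Ct^{-n}\int_X|b(x)|^2\dd\mu(x,y).\]
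\end{enumerate}
\end{lem}
\begin{proof}
(i) Take $Z$ from Lemma~\ref{lem:plane} and write $z_i=(x_i,y_i)$. A vector $v=(v',v'')$ parallel
to the $n$-plane $\aff Z$ has the form $\sum\lambda_iz_i$ with $\sum\lambda_i=0$. By
Lemma~\ref{lem:thick},
\[|v''|=\Big|\sum\lambda_i(y_i-y_*)\Big|\le\kappa t\sum|\lambda_i|\le\tfrac12|v|,\]
so $|v''|\le|v'|$. Hence $\aff Z$ is the graph of a $1$-Lipschitz affine map $a$. The map
$(x,y)\mapsto y-a(x)$ is $2$-Lipschitz and vanishes on $\aff Z$. Therefore
$|y-a(x)|\le2\,d((x,y),\aff Z)$, and (i) follows.

(ii) By summing over components, we may assume that $b$ is real-valued. If $Db\ne0$, then
$V=\{b=0\}\times\{y_*\}$ has dimension $n-1$, and $d(z,V)\le|b(x)|/|Db|+\kappa t$ for
$z=(x,y)\in X$. By Lemma~\ref{lem:strip} and $\kappa\le\sigma/2$, we have
$|b(x)|\ge\frac12\sigma t|Db|$ on a subset of $X$ of measure at least $\frac12\delta t^n$. This
gives the bound for $t^2|Db|^2$. Finally, $|b(\xi)|\le|b(x)|+2t|Db|$ for all $(x,y)\in X$. Squaring
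and averaging over $X$ gives the bound for $|b(\xi)|^2$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Reduction to a measure with small curvature}\label{sec:reduction}
Let $\K^2$ be a proper integrand.

\begin{lem}\label{lem:finite}
If $E$ is a Borel set with $\M(E)<\infty$, then $\cH^n(E\cap B)<\infty$ for every ball $B$.
\end{lem}
\begin{proof}
Suppose that $\nu=\cH^n|_{E\cap B}$ is infinite. Since $B$ is compact, there is a point $z_0$ all
of whose neighbourhoods have infinite measure. The support of $\nu$ is not contained in an
$n$-plane, because bounded subsets of $n$-planes have finite $\cH^n$-measure. So it contains points
$z_1,\dots,z_{n+1}$ such that $z_0,\dots,z_{n+1}$ are affinely independent. For small $s>0$, the
heights of all simplices with one vertex in each ball $B(z_i,s)$ have a common positive lower bound.
By (P2) with $t=1$ and $\Lambda$ large, $\K^2\ge\gamma$ on the product of these balls for some
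$\gamma>0$. Thus $\M(E)\ge\gamma\prod_i\nu(B(z_i,s))=\infty$, a contradiction.
\end{proof}

\begin{lem}\label{lem:local}
Let $E$ be a Borel set with $0<\cH^n(E)<\infty$ and $\M(E)<\infty$. There is $\theta>0$ with the
following property. For every $\eta>0$ there are a ball $B_0$ of some radius $r$, a Borel set
$E^*\subset E\cap B_0$ and a multiple $\mu$ of $\cH^n|_{E^*}$ which satisfies \eqref{eq:growth} and
\[\mu(B_0)\ge\theta r^n,\qquad\M(\mu)\le\eta r^n .\]
\end{lem}
\begin{proof}
By the upper bound in \eqref{eq:density} and $\cH^n(E)<\infty$, the Borel set
\[E':=\{z\in E:\cH^n(E\cap B(z,s))\le Ls^n\text{ for all }s>0\}\]
has positive measure for some $L<\infty$. A ball that meets $E'$ lies in a ball of twice the radius
centred on $E'$. Hence $\nu:=(2^nL)^{-1}\cH^n|_{E'}$ satisfies \eqref{eq:growth}. Put
$\theta:=2^{-2n-1}\omega_n/L$. By the lower bound in \eqref{eq:density}, applied to $E'$,
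$\nu$-almost every $z$ satisfies $\nu(B(z,r))\ge\theta r^n$ for arbitrarily small $r$.

Let $\tau>0$. Vitali's lemma yields disjoint balls $B_i$ of radii $r_i\le\tau$ with
$\nu(B_i)\ge\theta r_i^n$, whose fivefold enlargements cover $\nu$-almost all of $\R^N$. Thus
\[\sum_ir_i^n\ge5^{-n}\nu(\R^N)>0,\qquad
\sum_i\M(\nu|_{B_i})\le\int_{\{|z_0-z_1|\le2\tau\}}\K^2\dd\nu^{n+2}.\]
Since $\M(\nu)<\infty$ and $\nu$ has no atoms, the last integral tends to $0$ with $\tau$. For small
$\tau$ we therefore have $\sum_i\M(\nu|_{B_i})<\eta\sum_ir_i^n$, and $\mu=\nu|_{B_i}$ works for at
least one $i$.
\end{proof}

\subsection{Reduction to one Lipschitz graph}
The core of the proof is the next theorem, which takes the place of \cite[Theorem 5.4]{Meurer}.
With $\delta=(16n)^{-n}\varepsilon$ it gives Theorem~\ref{thm:intrograph}.

\begin{thm}\label{thm:graph}
Let $\K$ satisfy \textup{(P2)} and let $0<\delta<1$. Let $\mu$ be a Borel measure which is
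concentrated on a ball $B_0$ of radius $r$ and satisfies \eqref{eq:growth}, and let $\K$ be
$\mu^{n+2}$-measurable. Then there is a $\delta$-Lipschitz graph $\Gamma$ such that
\[\mu(\R^N\setminus\Gamma)\le\delta(16nr)^n+C_1\M(\mu),\qquad C_1=C_1(n,c_0,l,\delta).\]
\end{thm}

Before proving it, we deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:finite}, we may assume that $\cH^n(E)<\infty$. Among all countable unions $U$ of
Lipschitz graphs, choose one that maximises $\cH^n(E\cap U)$; the union of a maximising sequence
will do. Suppose that $\cH^n(E\setminus U)>0$, and let $\theta$ be given by Lemma~\ref{lem:local}
for the Borel set $E\setminus U$. Choose $\delta\in(0,1)$ with $\delta(16n)^n\le\theta/3$, and then
$\eta>0$ with $C_1\eta\le\theta/3$. For the measure $\mu$ of Lemma~\ref{lem:local},
Theorem~\ref{thm:graph} gives a Lipschitz graph $\Gamma$ with $\mu(\Gamma)\ge\theta r^n/3$. Hence
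$\cH^n(\Gamma\cap E\setminus U)>0$, which contradicts the choice of $U$.
\end{proof}

\section{Construction of the Lipschitz graph}\label{sec:construction}

We begin the proof of Theorem~\ref{thm:graph}. For $k\ge0$ put
\[\ell_k:=2^{-k}\cdot4r,\qquad t_k:=4n\ell_k .\]
We may assume that $\M(\mu)<\infty$ and $\mu(B_0)\ge\delta t_0^n=\delta(16nr)^n$, since otherwise
any $n$-plane will do. Lemma~\ref{lem:plane} with $X=W=B_0$ and $t=t_0$ provides an $n$-plane, which
we take to be $\R^n\times\{0\}$. This change of coordinates is harmless, because the hypotheses are
preserved by isometries. Thus
\begin{equation}\label{eq:top}
\int|y|^2\dd\mu(x,y)\le Ct_0^2\,\M(\mu).
\end{equation}
Let $Q_0\subset\R^n$ be a half-open cube of side $\ell_0$ that contains $\pi(B_0)$. Let $\cD_k$ be
its partition into half-open dyadic cubes of side $\ell_k$.

\subsection{Discarding points}
We construct Borel sets $F_0\supset F_1\supset\cdots$, starting with
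\[F_0:=\{(x,y)\in B_0:|y|\le\kappa t_0\}.\]
For $U\subset\R^n$ we write $F_k(U):=F_k\cap\pi^{-1}(U)$. The sets will have the following property.
\begin{enumerate}
\item[$(\mathrm I_k)$] For every $Q\in\cD_k$ with $F_k(Q)\neq\emptyset$ there is $y_Q\in\R^{N-n}$
such that $|y-y_Q|\le\kappa t_k$ for all $(x,y)\in F_k(3Q)$.
\end{enumerate}
Clearly $(\mathrm I_0)$ holds. Suppose that $F_k$ has been constructed and satisfies
$(\mathrm I_k)$. For $Q\in\cD_k$ with $F_k(Q)\ne\emptyset$ we then have
\begin{equation}\label{eq:diam}
\diam F_k(3Q)\le3\sqrt n\,\ell_k+2\kappa t_k\le t_k,
\qquad\text{and hence}\qquad\mu(F_k(Q))\le t_k^n .
\end{equation}
Let
\[\cT_k:=\{Q\in\cD_k:\mu(F_k(Q))\ge\delta t_k^n\}.\]
To every $Q\in\cT_k$ we assign an affine map $a_Q:\R^n\to\R^{N-n}$ and a number $m_Q$ with
\begin{equation}\label{eq:fit}
\int_{F_k(3Q)}|y-a_Q(x)|^2\dd\mu(x,y)\le Ct_k^2\,m_Q .
\end{equation}
For $k=0$ we take $a_{Q_0}:=0$ and $m_{Q_0}:=\M(\mu)$, and use \eqref{eq:top}. For $k\ge1$ we take
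$m_Q:=m(F_k(Q),t_k)$ and obtain $a_Q$ from Lemma~\ref{lem:flat}\,(i) with $X=F_k(Q)$, $W=F_k(3Q)$
and $t=t_k$. The hypotheses of that lemma hold by \eqref{eq:diam} and $(\mathrm I_k)$. In
particular, the constant in \eqref{eq:fit} does not depend on $k$.

We call $Q\in\cT_k$ \emph{steep} if $|Da_Q|>\kappa$. The set $F_{k+1}$ is obtained from $F_k$ by
removing the three sets
\begin{align*}
F_k^{\mathrm{light}}&:=\bigcup_{Q\in\cD_k\setminus\cT_k}F_k(Q),\\
F_k^{\mathrm{far}}&:=\bigcup_{Q\in\cT_k}\big\{(x,y)\in F_k(3Q):|y-a_Q(x)|>\tfrac14\kappa t_k\big\},\\
F_k^{\mathrm{steep}}&:=\bigcup_{Q\in\cT_k\text{ steep}}F_k(Q).
\end{align*}
It follows that, for $Q\in\cD_{k+1}$,
\begin{equation}\label{eq:parent}
F_{k+1}(Q)\ne\emptyset\quad\Longrightarrow\quad
\text{the parent of $Q$ belongs to $\cT_k$ and is not steep.}
\end{equation}
To verify $(\mathrm I_{k+1})$, let $Q$ be such a cube, with centre $x_Q$ and parent $R$, and put
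$y_Q:=a_R(x_Q)$. A point $(x,y)\in F_{k+1}(3Q)$ lies in $F_k(3R)\setminus F_k^{\mathrm{far}}$. Hence
\[|y-y_Q|\le|y-a_R(x)|+\kappa|x-x_Q|
\le\tfrac12\kappa t_{k+1}+\tfrac32\sqrt n\,\kappa\ell_{k+1}\le\kappa t_{k+1}.\]
This completes the construction.

\subsection{The remaining points lie on a Lipschitz graph}

\begin{lem}\label{lem:lip}
The set $\cZ:=\bigcap_kF_k$ is contained in a $\delta$-Lipschitz graph $\Gamma$.
\end{lem}
\begin{proof}
Let $(x,y),(x',y')\in\cZ$, and suppose that $|x-x'|\le\ell_k$; this is true at least for $k=0$.
Both points lie in $F_k(3Q)$, where $x\in Q\in\cD_k$. So $(\mathrm I_k)$ gives
$|y-y'|\le2\kappa t_k=8n\kappa\ell_k$. Take the largest such $k$, or let $k\to\infty$ if $x=x'$.
We obtain $|y-y'|\le16n\kappa|x-x'|$. Since $16n\kappa\le4n6^{-n}\delta\le\delta$, Kirszbraun's
theorem gives $\Gamma$.
\end{proof}

\section{Affine maps on a tree of cubes}\label{sec:tree}

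The lemma of this section will control the steep cubes. It involves neither $\mu$ nor $\K$.
A \emph{tree} is a family $\cT=\bigcup_{k\ge0}\cT_k$, with $\cT_k\subset\cD_k$, that contains the
parent of each of its members other than $Q_0$. A \emph{leaf} is a member with no child in $\cT$.
Distinct leaves are disjoint.

\begin{lem}\label{lem:tree}
Let $\cT$ be a tree. For $Q\in\cT$ let $a_Q:\R^n\to\R^{N-n}$ be affine, with $a_{Q_0}=0$, and let
$e_Q\ge0$. Suppose that
\begin{equation}\label{eq:compatible}
\sup_{2Q}|a_Q-a_R|^2+\ell_k^2\,|Da_Q-Da_R|^2\le\ell_k^{2-n}(e_Q+e_R)
\end{equation}
whenever $R\in\cT_k$, $Q\in\cT_{k+1}$ and $Q\subset3R$. Then
\[\sum_{S\text{ leaf}}|Da_S|^2\,|S|\le C(n)\sum_{Q\in\cT}e_Q .\]
\end{lem}
\begin{proof}
In this proof, constants depend only on $n$. For $Q\in\cT_k$ choose a smooth function
$\phi_Q:\R^n\to[0,1]$ that equals $1$ on $Q$, is supported in $\frac32Q$ and satisfies
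$|D^i\phi_Q|\le C\ell_k^{-i}$ for $i=1,2$. Order the finite family $\cT_k$ arbitrarily and put
\[\psi_Q:=\phi_Q\prod_{Q'\in\cT_k,\ Q'<Q}(1-\phi_{Q'}).\]
No point lies in more than $2^n$ of the cubes $\frac32Q$ with $Q\in\cD_k$, so also
$|D^i\psi_Q|\le C\ell_k^{-i}$. Moreover,
\begin{equation}\label{eq:unity}
\sum_{Q\in\cT_k}\psi_Q=1-\prod_{Q\in\cT_k}(1-\phi_Q)=1\qquad\text{on every cube of }\cT_k .
\end{equation}
Define smooth, compactly supported maps by
\[u_k:=\sum_{R\in\cT_k}\ \sum_{Q\in\cT_{k+1}}\psi_R\,\psi_Q\,(a_Q-a_R),
\qquad f_J:=\sum_{0\le k<J}u_k .\]

I. \emph{We have $\int|Df_J|^2\le C\sum_{Q\in\cT}e_Q$ for every $J$.}

If the term of $u_k$ that belongs to $(R,Q)$ is not zero, then $\frac32Q$ meets $\frac32R$, and so
$Q\subset3R$. This term is supported in $2Q$, which has volume $\ell_k^n$. By
\eqref{eq:compatible}, its squared $L^2$-norm is at most $\ell_k^2(e_Q+e_R)$. By the product rule,
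the squared $L^2$-norm of its Laplacian is at most $C\ell_k^{-2}(e_Q+e_R)$. The supports of the
terms of $u_k$ have overlap at most $4^n$, and each cube occurs in at most $6^n$ non-zero terms.
Hence
\[\|u_k\|_{L^2}\le C\ell_k\,\varepsilon_k,\qquad
\|\Delta u_k\|_{L^2}\le C\ell_k^{-1}\varepsilon_k,\qquad\text{where }
\varepsilon_k^2:=\sum_{Q\in\cT_k\cup\cT_{k+1}}e_Q .\]
For $j\le k$, integration by parts gives
\[\Big|\int Du_j\cdot Du_k\Big|=\Big|\int\Delta u_j\cdot u_k\Big|
\le C\,2^{j-k}\varepsilon_j\varepsilon_k\le C\,2^{j-k}(\varepsilon_j^2+\varepsilon_k^2).\]
Summing over $j\le k<J$, we get $\int|Df_J|^2\le C\sum_k\varepsilon_k^2\le2C\sum_Qe_Q$.

\smallskip
II. \emph{If $S\in\cT_k$ is a leaf and $k\le J$, then $f_J=a_S$ in the interior of $\frac12S$.}

Put $g_j:=\sum_{Q\in\cT_j}\psi_Qa_Q$, so that $g_0=0$. The cube $S$ and its ancestors belong to
$\cT$. By \eqref{eq:unity}, we therefore have $u_j=g_{j+1}-g_j$ on $S$ for $j<k$, and thus
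$f_k=g_k$ on $S$. Now let $Q\in\cT_j$ with $j\ge k$ and $Q\ne S$. Since $S$ is a leaf, $Q$ is
disjoint from $S$. It is also not larger than $S$, so $\frac32Q$ misses the interior of $\frac12S$,
and $\psi_Q$ vanishes there. On this interior we conclude that $u_j=0$ for $j\ge k$ and, by
\eqref{eq:unity}, that $\psi_S=1$. Hence $f_J=f_k=g_k=a_S$ there.

\smallskip
By II, the sum of $2^{-n}|Da_S|^2|S|$ over the leaves in $\cT_0\cup\dots\cup\cT_J$ is at most
$\int|Df_J|^2$. Apply I and let $J\to\infty$.
\end{proof}

\section{The discarded set is small}\label{sec:small}

We return to the construction of Section~\ref{sec:construction}. By \eqref{eq:parent}, the family
$\cT:=\bigcup_k\cT_k$ is a tree, and every steep cube is a leaf.

\begin{lem}\label{lem:sum}
We have $\sum_{Q\in\cT}m_Q\le C\M(\mu)$.
\end{lem}
\begin{proof}
If $(z_0,\dots,z_n)\in\cO(F_k(Q),t_k)$ with $Q\in\cT_k$, then $\sigma t_k<|z_1-z_0|\le t_k$ and
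$\pi(z_0)\in Q$. For a given tuple, the first condition leaves at most $1+\log_2(1/\sigma)$ values
of $k$, and for each of them the second determines $Q$. So the sets $\cO(F_k(Q),t_k)$ have overlap
at most $1+\log_2(1/\sigma)$. Including the term $m_{Q_0}$, the sum is at most
$(2+\log_2(1/\sigma))\M(\mu)$.
\end{proof}

\subsection{Light cubes}
Consider the cubes $Q\in\cD_k\setminus\cT_k$ with $F_k(Q)\ne\emptyset$, for all $k\ge0$. For such a
cube $F_{k+1}(Q)=\emptyset$, so none of its proper descendants is of the same kind. These cubes are
therefore pairwise disjoint. Each satisfies $\mu(F_k(Q))<\delta t_k^n=\delta(4n)^n|Q|$. Hence
\begin{equation}\label{eq:light}
\sum_k\mu(F_k^{\mathrm{light}})\le\delta(4n)^n|Q_0|=\delta(16nr)^n .
\end{equation}

\subsection{Far points}
Chebyshev's inequality, applied to \eqref{eq:top} and \eqref{eq:fit}, and Lemma~\ref{lem:sum} give
\begin{equation}\label{eq:far}
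\mu(\R^N\setminus F_0)+\sum_k\mu(F_k^{\mathrm{far}})\le C\M(\mu)+C\sum_{Q\in\cT}m_Q\le C\M(\mu).
\end{equation}

\subsection{Steep cubes}
Let $R\in\cT_k$ and $Q\in\cT_{k+1}$ with $Q\subset3R$. The set $X:=F_{k+1}(Q)$ is contained in both
$F_{k+1}(3Q)$ and $F_k(3R)$. So \eqref{eq:fit}, used for $Q$ and for $R$, yields
\[\int_X|a_Q(x)-a_R(x)|^2\dd\mu(x,y)\le Ct_k^2\,(m_Q+m_R).\]
By \eqref{eq:diam} and $(\mathrm I_{k+1})$, Lemma~\ref{lem:flat}\,(ii) applies to $X$ with
$t=t_{k+1}$ and $b=a_Q-a_R$. Every point of $2Q$ is within distance
$2\sqrt n\,\ell_{k+1}\le t_{k+1}$ of $\pi(X)$. We conclude that \eqref{eq:compatible} holds with
$e_Q=Cm_Q$.

A steep cube $S\in\cT_k$ is a leaf, and by \eqref{eq:diam} it satisfies
$\mu(F_k(S))\le(4n)^n|S|\le(4n)^n\kappa^{-2}|Da_S|^2|S|$. Lemmas~\ref{lem:tree}
and~\ref{lem:sum} now give
\begin{equation}\label{eq:steep}
\sum_k\mu(F_k^{\mathrm{steep}})\le C\sum_{S\text{ leaf}}|Da_S|^2\,|S|
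\le C\sum_{Q\in\cT}m_Q\le C\M(\mu).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $\Gamma\supset\cZ$ be the graph from Lemma~\ref{lem:lip}. A point outside $\cZ$ either lies
outside $F_0$ or belongs to one of the sets $F_k^{\mathrm{light}}$, $F_k^{\mathrm{far}}$,
$F_k^{\mathrm{steep}}$. Adding \eqref{eq:light}, \eqref{eq:far} and \eqref{eq:steep}, we obtain
\[\mu(\R^N\setminus\Gamma)\le\delta(16nr)^n+C\M(\mu).\qedhere\]
\end{proof}

\end{document}
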